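\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Supp{\operatorname{Supp}}
\def\Tr{\operatorname{Tr}}
\def\TR{\operatorname{TR}}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\maB{{\mathcal B}}
\def\maE{{\mathcal E}}
\def\maF{{\mathcal F}}
\def\maG{{\mathcal G}}
\def\maH{{\mathcal H}}
\def\maN{{\mathcal N}}
\def\maW{{\mathcal W}}
\def\what{\widehat}
\def\pa{\partial}

\begin{document}

\title{Transverse spectral triples of bifoliations by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Heitsch showed that a first order transversely elliptic operator in the Connes-Moscovici calculus of a bifoliation, with invariant transverse principal symbol, defines a semi-finite spectral triple over the crossed product of the foliation algebra by a discrete group, and that its dimension is the Beals-Greiner codimension. We give a short proof by Fourier series. It uses no bifiltered calculus, no composition theorem and no Sobolev space, and it gives matching upper and lower bounds for the singular values. Neither bounded geometry nor properness of the action is needed.
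\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In noncommutative geometry, the part of an elliptic operator on the space of leaves of a foliation is played by a transversely elliptic operator on the ambient manifold. Such an operator gives no control along the leaves, but the convolution algebra of the foliation is smoothing in those directions. This principle goes back to Atiyah \cite{A74} for group actions, and Connes \cite{C85} used it to construct Fredholm modules for foliations; see also Hilsum and Skandalis \cite{HS87}. Spectral triples were constructed by Connes and Moscovici \cite{CM95} for triangular structures, using the calculus of Beals and Greiner \cite{BG88}, and by Kordyukov \cite{K97} for Riemannian foliations of closed manifolds. More recently, Cren \cite{Cr22} obtained $K$-homology classes from transversally Rockland operators on filtered manifolds.

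\medskip

Benameur and Heitsch \cite{BH18} combined the settings of \cite{CM95} and \cite{K97}. They consider two nested foliations $\maF\subset\maF'$ of a manifold $M$, preserved by a countable group $\Gamma$. Let $v$ and $n$ be the ranks of $T\maF'/T\maF$ and $TM/T\maF'$. Let $\maB$ be the crossed product by $\Gamma$ of the smooth convolution algebra of $\maF$, and $(\maN,\TR)$ the associated semi-finite von Neumann algebra. The purpose of this paper is a short proof of their main theorem \cite[\S 4.2]{BH18}, in the following form.

\medskip

{\bf Theorem \ref{Main}.}
{\em Let $D$ be a properly supported, essentially self-adjoint, transversely elliptic operator of order one in the Connes-Moscovici calculus, whose transverse principal symbol is invariant under holonomy and under $\Gamma$. Then $(\maB,(\maN,\TR),D_\rtimes)$ is a finitely summable semi-finite spectral triple of dimension $d=v+2n$.}

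\medskip

Invariance under $\Gamma$ is not listed in the statement printed in \cite{BH18}. It is used tacitly in the commutator formula on which the proof there rests, and it holds for the signature operator to which the theorem is applied. We show in Proposition \ref{Necessary} that the conclusion forces the transverse symbol to be $\Gamma$-invariant. So Theorem \ref{Main} covers every case in which the printed statement is true. For elliptic differential operators without a foliation, the same condition is explicit in \cite[Proposition 3.2]{DGL26}.

\medskip

The proof in \cite{BH18} follows that of \cite{K97}. It builds a bifiltered pseudodifferential calculus, with a composition theorem, a symbol map, anisotropic Sobolev spaces, a parametrix and a trace class criterion. This gives summability for exponents larger than $d$, and the exact dimension is then read from a formula for the Dixmier trace.

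We replace all of this by three observations on families of plane waves $e^{iz\xi}a_\xi(z)$, with $\xi$ in a lattice. If the amplitudes are bounded in $C_c^\infty$, the family satisfies Bessel's inequality. The operator $D$ multiplies each wave by its transverse symbol, up to an error which is linear in the leafwise frequency. A convolution operator makes the amplitudes decay rapidly in that frequency, and so absorbs the error. Bounded commutators follow at once, and the dimension is found by counting lattice points. We obtain directly the bound $O(t^{-1/d})$ for the singular values, and the opposite bound.

The ingredients are classical. Testing an operator on oscillating functions is the viewpoint of H\"ormander \cite{H65}. Lemma \ref{Bessel} is a form of the $L^2$ criterion on the torus which asks for no regularity in the frequency, see Ruzhansky and Turunen \cite[Theorem 9.1]{RT10}. The reduction to elementary operators is that of \cite{K97,BH18}. What we add is that these suffice. We do not discuss regularity, the dimension spectrum, or the results of \cite{BH18} on Galois coverings.

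\section{Notations and preliminaries}

\subsection{Bifoliations and their crossed products}

Let $M$ be a Riemannian manifold of dimension $m$, with two foliations such that $T\maF\subset T\maF'$. Put $V=T\maF'/T\maF$ and $N=TM/T\maF'$, of ranks $v$ and $n$, and
$$
p=\dim\maF,\qquad q=v+n,\qquad d=v+2n.
$$
Let $\maG$ be a Hausdorff Lie groupoid lying between the monodromy and the holonomy groupoids of $\maF$, with source $s$ and range $r$. Let $\maE$ be a Hermitian bundle of rank $l$ with a smooth unitary action $W$ of $\maG$, and set $\maH=L^2(M,\maE)$. For $k\in C_c^\infty(\maG)$,
$$
\pi(k)f(z)=\int_{\maG^z}k(\gamma)\,W_\gamma f(s(\gamma))\,d\nu^z(\gamma),
$$
where $\nu^z$ is the lift to $\maG^z=r^{-1}(z)$ of the Riemannian volume of the leaf through $z$.

A countable group $\Gamma$ acts on $M$ on the right, by isometries preserving both foliations. It also acts on $\maG$, and unitarily on $\maE$, compatibly with $W$. We write $(U_gf)(z)=g\cdot f(zg)$. The algebraic crossed product $\maB=C_c^\infty(\maG)\rtimes\Gamma$ acts on $\ell^2\Gamma\otimes\maH$ by
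\begin{equation}\label{Rep}
\what\pi(\varphi)=\sum_{g\in\Gamma}L_g\otimes\pi(\varphi_g)U_g,
\end{equation}
where $L$ is the left regular representation and the sum is finite. As in \cite{BH18}, this representation is assumed to be involutive.

The von Neumann algebra $\maN$ is generated by $1\otimes B(\maH)$ and the unitaries $L_g\otimes U_g$. It contains the $L_g\otimes1$, so it is the tensor product of the group von Neumann algebra with $B(\maH)$. Its trace $\TR$ is the tensor product of the canonical trace with $\Tr$. For a self-adjoint operator $D$ on $\maH$ we put $D_\rtimes=1\otimes D$.

\subsection{Singular values and spectral triples}

For $T\in\maN$ and $t>0$, let
$$
\mu_t(T)=\inf\{\epsilon\geq0\;:\;\TR\,1_{(\epsilon,\infty)}(|T|)\leq t\}.
$$
The same formula with $\Tr$ gives the usual singular values of an operator between Hilbert spaces. We use the standard rules \cite[Lemma 2.5]{FK86}
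$$
\mu_t(T^*)=\mu_t(T),\qquad\mu_t(ATB)\leq\|A\|\,\|B\|\,\mu_t(T),\qquad\mu_{t+t'}(T+T')\leq\mu_t(T)+\mu_{t'}(T').
$$
Since $|L_g\otimes T|=1\otimes|T|$, and since $\TR(1\otimes\Pi)=\Tr\Pi$ for every projection $\Pi$, we have
\begin{equation}\label{Tensor}
\mu_t(L_g\otimes T)=\mu_t(T),\qquad T\in B(\maH).
\end{equation}

\begin{definition}\label{Triple}\cite{BF06}
Let $D_\rtimes$ be self-adjoint and affiliated with $\maN$. Then $(\maB,(\maN,\TR),D_\rtimes)$ is a $d$-summable semi-finite spectral triple if, for all $\varphi\in\maB$,
\begin{enumerate}
\item $\what\pi(\varphi)$ preserves the domain of $D_\rtimes$, and $[D_\rtimes,\what\pi(\varphi)]$ extends to an element of $\maN$;
\item $\what\pi(\varphi)(D_\rtimes+i)^{-1}$ belongs to the Dixmier ideal $L^{d,\infty}(\maN,\TR)$.
\end{enumerate}
Its dimension is the infimum of the exponents for which {\rm(2)} holds.
\end{definition}

If $\mu_t(T)=O(t^{-1/d})$ then $T\in L^{d,\infty}$. If $\mu_t(T)\geq ct^{-1/d}$ for large $t$, with $c>0$, then $T$ lies in no $L^{d',\infty}$ with $d'<d$. Nothing else about these ideals is needed.

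The definition recalled in \cite{BH18} also calls the operator measurable. This must be read as affiliated, which is what is verified there. Indeed, nonzero spectral projections of $1\otimes D$ have trace at least $1$, so measurability would force $D$ to be bounded.

\section{Plane waves on bifoliations}

\subsection{First order Connes-Moscovici operators}

By a {\em chart} we mean an open set $\Omega\simeq\R^p\times\R^v\times\R^n$ together with an orthonormal frame of $\maE$ over it. The coordinates are $z=(x,y)$ with $y=(y_v,y_n)$. The plaques of $\maF$ are the level sets of $y$, and those of $\maF'$ are the level sets of $y_n$. The dual variables are $\xi=(\zeta,\eta)$ with $\eta=(\eta_v,\eta_n)$, and we set
$$
t\cdot\xi=(t\zeta,t\eta_v,t^2\eta_n),\qquad|\eta|'=(|\eta_v|^4+|\eta_n|^2)^{1/4},\qquad\rho(\eta)=1+|\eta|'.
$$

From now on $D$ is a properly supported operator in the Connes-Moscovici class ${\Psi'}^1(M,\maF';\maE)$. We recall what this means \cite{CM95,BH18}. The operator $D$ is continuous on $C_c^\infty(M,\maE)$, and its kernel is smooth off the diagonal. Consequently,
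\begin{equation}\label{Pseudolocal}
(1-\chi)D\psi\ \text{ and }\ \psi D(1-\chi)\ \text{ are bounded on }\maH
\end{equation}
whenever $\psi,\chi\in C_c^\infty(M)$ and $\chi=1$ near $\Supp\psi$, since both have smooth compactly supported kernels. In a chart, for $f$ supported in a fixed compact set,
$$
Df(z)=(2\pi)^{-m}\int e^{iz\xi}P(z,\xi)\what f(\xi)\,d\xi,
$$
where any smoothing remainder has been absorbed in the matrix valued symbol $P$. Locally uniformly in $z$,
$$
|\pa_z^\beta\pa_\xi^\alpha P(z,\xi)|\leq C_{\alpha\beta}(1+|\zeta|+|\eta|')^{1-\langle\alpha\rangle},
$$
where $\langle\alpha\rangle$ counts derivatives in $\eta_n$ twice and the others once. Finally, there is a principal symbol $P_1$, smooth for $\xi\neq0$, with $P_1(z,t\cdot\xi)=tP_1(z,\xi)$ for $t>0$, such that $P-P_1$ has order $0$ away from $\xi=0$.

The {\em transverse principal symbol} is $\sigma(z,\eta)=P_1(z,0,\eta)$, for $\eta\neq0$. It is the local expression of a section over $(V^*\oplus N^*)\smallsetminus0$ with values in the endomorphisms of $\maE$, so its invariance under $\maG$ or $\Gamma$ makes sense. The operator $D$ is {\em transversely elliptic} if $\sigma$ is invertible. The operators of \cite{BH18}, which are uniformly supported and uniformly transversely elliptic, are special cases.

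We shall evaluate $\sigma$ at lattice points, with the convention $\sigma(z,0)=I$. The derivatives $\pa_z^\beta\nabla_\xi P$ and $\pa_z^\beta(P(z,0,\eta)-\sigma(z,\eta))$, $\eta\in\Z^q$, are bounded. So the mean value theorem gives, locally uniformly in $z$,
\begin{equation}\label{MeanValue}
\big|\pa_z^\beta\big(P(z,\xi+\theta)-\sigma(z,\eta)\big)\big|\leq C_\beta(1+|\zeta|+|\theta|),\qquad\xi=(\zeta,\eta)\in\Z^m,\ \theta\in\R^m.
\end{equation}
This is the only estimate on $P$ that we use.

\subsection{Families of plane waves}

A matrix valued function on a chart is regarded as an $l$-tuple of sections, its columns. Operators act on it column by column. Write $e_\xi(z)=e^{iz\xi}$.

\begin{definition}
For $j\in\Z$, let $\maW^j(\Omega)$ be the space of families $u=(e_\xi a_\xi)_{\xi\in\Z^m}$, where the amplitudes $a_\xi\in C_c^\infty(\Omega,M_l(\C))$ are supported in one compact set and satisfy
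$$
|\pa^\beta a_\xi|\leq C_\beta(1+|\zeta|)^j\quad\text{for all }\beta\text{ and }\xi.
$$
We put $\maW^{-\infty}(\Omega)=\bigcap_j\maW^j(\Omega)$.
\end{definition}

Operators and symbols act on families term by term; for instance $(\sigma u)_\xi=\sigma(\cdot,\eta)u_\xi$. Homogeneity and the compactness of $\{|\eta|'=1\}$ show that
\begin{equation}\label{Homogeneity}
\rho^{-1}\sigma\ \text{ preserves each }\maW^j(\Omega),\ \text{ and so does }\ \rho\,\sigma^{-1}\ \text{ if $D$ is transversely elliptic.}
\end{equation}

Let $u=(u_\xi)_{\xi\in\Z^m}$ be any family of $l$-tuples of vectors in $\maH$. We call it a {\em Bessel family} if
$$
T_u\,c=\sum_\xi u_\xi c_\xi,
$$
defined for finitely supported $c$, extends to a bounded operator $\ell^2(\Z^m,\C^l)\to\maH$. We write $u\sim u'$ if $u-u'$ is a Bessel family. This relation is preserved by bounded operators on $\maH$, and by multiplication by bounded scalar functions of $\xi$.

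\begin{lemma}\label{Bessel}
If $u\in\maW^0(\Omega)$, then $u\sim0$.
\end{lemma}

\begin{proof}
Let $\omega(z)dz$ be the Riemannian volume. The Gram matrix of $u$ has the blocks $\int e_{\xi'-\xi}\,a_\xi^*a_{\xi'}\,\omega\,dz$. Integration by parts bounds them by $C(1+|\xi-\xi'|)^{-m-1}$. Therefore
$$
\|T_uc\|^2\leq C\sum_{\xi,\xi'}\frac{|c_\xi|^2+|c_{\xi'}|^2}{(1+|\xi-\xi'|)^{m+1}}\leq C'\|c\|^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{Waves}
If $u\in\maW^j(\Omega)$ and $\chi\in C_c^\infty(\Omega)$, then $\chi(D-\sigma)u\in\maW^{j+1}(\Omega)$. If $j\leq-1$, then $Du\sim\sigma u$.
\end{lemma}

\begin{proof}
On $\Omega$ we have
$$
e^{-iz\xi}(D-\sigma)u_\xi(z)=(2\pi)^{-m}\int e^{iz\theta}\big(P(z,\xi+\theta)-\sigma(z,\eta)\big)\,\what a_\xi(\theta)\,d\theta,
$$
and $|\what a_\xi(\theta)|\leq C_J(1+|\zeta|)^j(1+|\theta|)^{-J}$ for every $J$. Differentiating under the integral and using \eqref{MeanValue} gives the first claim.

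For the second, choose $\psi,\chi\in C_c^\infty(\Omega)$ with $\psi u=u$ and $\chi=1$ near $\Supp\psi$. Then
$$
(D-\sigma)u=\chi(D-\sigma)u+(1-\chi)D\psi\,u.
$$
Both terms are Bessel families, by Lemma \ref{Bessel} and \eqref{Pseudolocal}.
\end{proof}

An {\em elementary operator} from a chart $\Omega$ to a chart $\Omega'$ is an operator
$$
Kf(x,y)=\int\kappa(x,x',y)f(x',y)\,dx',\qquad\kappa\in C_c^\infty(\R^{2p+q},\C).
$$
Here $f$ is read in $\Omega$, while $Kf$ is read in $\Omega'$ and extended by zero. It preserves $C_c^\infty(M,\maE)$, and it is bounded on $\maH$ by the Cauchy-Schwarz inequality. Its adjoint is elementary from $\Omega'$ to $\Omega$.

\begin{lemma}\label{Smoothing}
An elementary operator $K$ maps every $\maW^j(\Omega)$ into $\maW^{-\infty}(\Omega')$.
\end{lemma}

\begin{proof}
The amplitude of $K(e_\xi a_\xi)$ is $\int e^{ih\zeta}\kappa(x,x+h,y)\,a_\xi(x+h,y)\,dh$. Differentiate in $(x,y)$ and integrate by parts in $h$.
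\end{proof}

\subsection{Commutators and resolvents}

Fix an elementary operator $K$ from $\Omega$ to $\Omega'$. Denote by $\sigma$ and $\sigma'$ the expressions of the transverse symbol in these two charts. We are free to translate and rescale the coordinates, in the same way in both charts. So we may assume that $\Supp\kappa\subset(-\pi,\pi)^{2p+q}$. Choose functions $\psi,\chi\in C_c^\infty((-\pi,\pi)^m)$ on $\Omega$ with $K=K\psi$ and $\chi=1$ near $\Supp\psi$, and put
$$
u^\chi=(e_\xi\,\chi I)_\xi\in\maW^0(\Omega).
$$
Let $\Phi f$ be the sequence of Fourier coefficients of $\chi f$ on the cube $[-\pi,\pi]^m$. By Parseval's identity, $\Phi:\maH\to\ell^2(\Z^m,\C^l)$ is bounded. For smooth $f$,
\begin{equation}\label{Fourier}
\chi^2f=\sum_\xi u^\chi_\xi\,(\Phi f)_\xi,\qquad\text{with convergence in }C_c^\infty(M,\maE).
\end{equation}

\begin{proposition}\label{Commutator}
For every $u\in\maW^0(\Omega)$,
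\begin{equation}\label{CommutatorFormula}
[D,K]u\;\sim\;\sigma'Ku-K\sigma u.
\end{equation}
In particular, $[D,K]$ extends to a bounded operator on $\maH$ if
\begin{equation}\label{Match}
\sigma'(x,y,\eta)=\sigma(x',y,\eta)\quad\text{for all }x,x',y\text{ and }\eta\neq0.
\end{equation}
\end{proposition}

\begin{proof}
The two sides of \eqref{CommutatorFormula} differ by
$$
(D-\sigma')Ku-K\chi(D-\sigma)u.
$$
The first term is a Bessel family by Lemmas \ref{Smoothing} and \ref{Waves}. In the second, $\chi(D-\sigma)u\in\maW^1(\Omega)$ by Lemma \ref{Waves}, so Lemmas \ref{Smoothing} and \ref{Bessel} apply.

Under \eqref{Match} the right side of \eqref{CommutatorFormula} is zero. Thus $w=[D,K]u^\chi$ is a Bessel family, and $[D,K]\chi^2=T_w\Phi$ by \eqref{Fourier}. The remaining part $[D,K](1-\chi^2)=-K\psi D(1-\chi^2)$ is bounded by \eqref{Pseudolocal}.
\end{proof}

\begin{proposition}\label{Resolvent}
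Assume that $d\geq1$, and that $D$ is transversely elliptic and essentially self-adjoint on $C_c^\infty(M,\maE)$. Denote its closure again by $D$. If $K\neq0$, there are constants $c,C>0$ such that
$$
c\,t^{-1/d}\;\leq\;\mu_t\big(K(D+i)^{-1}\big)\;\leq\;C\,t^{-1/d},\qquad t\geq1.
$$
\end{proposition}

\begin{proof}
The set $\{|\eta|'\leq R\}$ is comparable to a box with $v$ sides of length $R$ and $n$ sides of length $R^2$. So the number of $\eta\in\Z^q$ with $\rho(\eta)\leq R$ is comparable to $R^d$ for $R\geq1$, and is zero for $R<1$. Put $\lambda(\xi)=\rho(\eta)(1+|\zeta|)^{p+1}$. Then
$$
\#\{\xi\in\Z^m:\lambda(\xi)\leq R\}\leq CR^d\sum_{\zeta\in\Z^p}(1+|\zeta|)^{-(p+1)d}\leq C'R^d.
$$
Hence the diagonal operators $\lambda^{-1}$ on $\ell^2(\Z^m,\C^l)$ and $\rho^{-1}$ on $\ell^2(\Z^q,\C^l)$ satisfy $\mu_t(\lambda^{-1})\leq Ct^{-1/d}$ and $\mu_t(\rho^{-1})\geq ct^{-1/d}$ for $t\geq1$.

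\smallskip

{\em The upper bound.} By Lemma \ref{Smoothing} and \eqref{Homogeneity}, the family $w=\lambda\,\sigma'^{-1}Ku^\chi$ belongs to $\maW^{-\infty}(\Omega')$. By Lemmas \ref{Bessel} and \ref{Waves},
$$
(D-i)w\sim\sigma'w=\lambda Ku^\chi.
$$
Applying the bounded operator $(D-i)^{-1}$ gives $\lambda(D-i)^{-1}Ku^\chi\sim w\sim0$. Let $B$ be the bounded operator defined by the Bessel family $\lambda(D-i)^{-1}Ku^\chi$. Since $K=K\chi^2$, formula \eqref{Fourier} yields
$$
(D-i)^{-1}K=B\,\lambda^{-1}\Phi.
$$
So $\mu_t((D-i)^{-1}K)\leq Ct^{-1/d}$. Apply this to $K^*$ and take adjoints.

\smallskip

{\em The lower bound.} Choose a scalar function $a\in C_c^\infty(\Omega)$ such that $b(x,y)=\int\kappa(x,x',y)a(x',y)dx'$ is not identically zero. The cutoffs $\psi,\chi$ are no longer needed, so we may translate and rescale the coordinates again, in such a way that $b$ has no zero on $[-\pi,\pi]^m$. Let $u_\xi=e_\xi\,aI$ if $\zeta=0$, and $u_\xi=0$ otherwise. Then $u\in\maW^{-\infty}(\Omega)$, and Lemmas \ref{Bessel} and \ref{Waves}, with \eqref{Homogeneity}, give
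$$
\rho^{-1}(D+i)u\sim\rho^{-1}\sigma u\sim0.
$$
Let $B':\ell^2(\Z^q,\C^l)\to\maH$ be the bounded operator defined by the terms of $\rho^{-1}(D+i)u$ with $\zeta=0$. For every finitely supported sequence $f=(f_\eta)$,
$$
K(D+i)^{-1}B'f=b(x,y)\sum_\eta e^{iy\eta}\rho(\eta)^{-1}f_\eta.
$$
Parseval's identity on the cube gives $\|K(D+i)^{-1}B'f\|\geq\epsilon\|\rho^{-1}f\|$, with $\epsilon>0$ independent of $f$. By the min-max principle,
$$
\|B'\|\,\mu_t\big(K(D+i)^{-1}\big)\geq\epsilon\,\mu_t(\rho^{-1}).\qedhere
$$
\end{proof}

\section{The spectral triple of a bifoliated action}

\subsection{Reduction to elementary operators}

\begin{lemma}\label{Local}
For $k\in C_c^\infty(\maG)$ and $g\in\Gamma$, the operator $\pi(k)U_g$ is a finite sum of elementary operators. If the transverse principal symbol of $D$ is invariant under $\maG$ and $\Gamma$, their charts can be chosen to satisfy \eqref{Match}.
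\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $k$ is supported in one of the standard coordinate patches of $\maG$, see \cite{C79}. Such a patch has coordinates $(x,x',y)$, in which the source is $(x',y)\in\Omega_0$ and the range is $(x,y)\in\Omega'$. The transverse coordinates of $\Omega'$ are obtained from those of $\Omega_0$ by holonomy. Since holonomy preserves the foliation induced by $\maF'$ on transversals, both sets of coordinates can be taken adapted to $\maF'$.

Choose an orthonormal frame of $\maE$ over $\{x'=0\}\subset\Omega_0$. Transport it by $W$ along the plaques of $\Omega_0$, and to $\Omega'$ along the arrows $(x,0,y)$. Then every arrow of the patch acts as the identity, both on $\C^l$ and on the transverse coordinates. So $\pi(k)$ is elementary from $\Omega_0$ to $\Omega'$, its kernel being $k$ times the leafwise density. If $\sigma_0$ is the transverse symbol in $\Omega_0$, holonomy invariance reads $\sigma'(x,y,\eta)=\sigma_0(x',y,\eta)$.

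Finally, transport the coordinates and the frame of $\Omega_0$ by $g$ to $\Omega=\Omega_0g$. Read from $\Omega$ to $\Omega_0$, the operator $U_g$ is the identity. So $\pi(k)U_g$ is elementary from $\Omega$ to $\Omega'$, with the same kernel, and invariance under $g$ reads $\sigma=\sigma_0$.
\end{proof}

\subsection{The semi-finite triple}

\begin{theorem}\label{Main}
Let $D\in{\Psi'}^1(M,\maF';\maE)$ be properly supported. Assume that
\begin{itemize}
\item $D$ is transversely elliptic, and essentially self-adjoint on $C_c^\infty(M,\maE)$;
\item its transverse principal symbol is invariant under $\maG$ and under $\Gamma$.
\end{itemize}
Then $(\maB,(\maN,\TR),D_\rtimes)$ is a finitely summable semi-finite spectral triple of dimension $d=v+2n$. If $d\geq1$, then
$$
\mu_t\big(\what\pi(\varphi)(D_\rtimes+i)^{-1}\big)=O(t^{-1/d})\quad\text{for all }\varphi\in\maB,
$$
and for some $\varphi$ these singular values are at least $ct^{-1/d}$ for $t\geq1$, with $c>0$.
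\end{theorem}

\begin{proof}
The operator $D_\rtimes=1\otimes D$ is self-adjoint. It is affiliated with $\maN$ because its resolvent $1\otimes(D+i)^{-1}$ belongs to $\maN$. By \eqref{Rep} and Lemma \ref{Local}, each $\what\pi(\varphi)$ is a finite sum of operators $L_g\otimes K$, where $K$ is elementary and \eqref{Match} holds.

Such a $K$ preserves the core $C_c^\infty(M,\maE)$, on which $[D,K]$ is bounded by Proposition \ref{Commutator}. Hence $K$ preserves the domain of $D$. It follows that $L_g\otimes K$ preserves the domain of $D_\rtimes$, and that
$$
[D_\rtimes,L_g\otimes K]=L_g\otimes[D,K]\in\maN.
$$
Next, \eqref{Tensor} gives
$$
\mu_t\big((L_g\otimes K)(D_\rtimes+i)^{-1}\big)=\mu_t\big(K(D+i)^{-1}\big).
$$
For $d\geq1$, Proposition \ref{Resolvent} now gives the upper bound for every $\varphi$. It gives the lower bound when $\varphi$ is a nonzero function supported in one standard patch of $\maG$. For $d=0$, each $K$ has a smooth compactly supported kernel on $M\times M$, so its singular values decay faster than any power and the dimension is $0$.
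\end{proof}

It remains to see that the assumption on $\Gamma$ costs no generality.

\begin{proposition}\label{Necessary}
Let $D\in{\Psi'}^1(M,\maF';\maE)$ be properly supported, with holonomy invariant transverse principal symbol. If $[D_\rtimes,\what\pi(\varphi)]$ is bounded for all $\varphi\in\maB$, then this symbol is $\Gamma$-invariant.
\end{proposition}

\begin{proof}
Fix $g\in\Gamma$. In the proof of Lemma \ref{Local}, take a patch around a unit of $\maG$, so that $\Omega'=\Omega_0$ and $\Omega=\Omega_0g$. By holonomy invariance, $\sigma$ and $\sigma'$ depend only on $(y,\eta)$. We must show that they are equal.

For $k$ supported in the patch, $K=\pi(k)U_g$ has a bounded commutator with $D$. Let $u_\xi=e_\xi\,aI$, with $a\in C_c^\infty(\Omega)$ scalar. By Lemma \ref{Bessel} and \eqref{CommutatorFormula}, $\sigma'Ku-K\sigma u$ is a Bessel family, so its terms are bounded in norm. Those with $\zeta=0$ are
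$$
e^{iy\eta}\,(\sigma'-\sigma)(y,\eta)\,K(aI).
$$
For $\eta\neq0$ and $j\in\N$, replacing $\eta$ by $j\cdot\eta$ multiplies the norm of this term by $j$, so the term vanishes. Since $k$ and $a$ are arbitrary, $\sigma'=\sigma$ at all nonzero $\eta\in\Z^q$. Homogeneity and continuity extend this to all $\eta\neq0$.
\end{proof}

\begin{remark}
Invariance under $\Gamma$ does not follow from the other assumptions. Let $M=\R$ be foliated by points, with $T\maF'=TM$, and let $\Gamma=\Z$ act by translations. Take $D=-\frac i2(h\,\pa_y+\pa_y\,h)$ with $h(y)=2+\sin y$. This operator is uniformly elliptic with $C^\infty$-bounded coefficients, and it is essentially self-adjoint because the vector field $h\,\pa_y$ is complete. Its symbol $h(y)\eta$ is not $\Z$-invariant, so by Proposition \ref{Necessary} it does not define a spectral triple over $\maB$.
\end{remark}

\end{document}
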